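# A short proof that tripos toposes contain models of IZF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maschio and Streicher proved that, given an inaccessible cardinal $\kappa>|\mathcal A|$, the subtoposes of the nested realizability topos $\mathbf{RT}(\mathcal A,\mathcal A_\#)$ contain internal models of intuitionistic set theory IZF. We give a short proof that works for every tripos over $\mathbf{Set}$. We carry $V_\kappa$ into the topos by the constant objects functor, read off five properties of its image, and take one least fixed point. No realizer is computed, and no theorem of algebraic set theory is used. A supplement shows that the model is the one Maschio and Streicher obtain, and answers a question of van Oosten recorded in their paper.

## 1. Introduction

### Previous results

Let $\mathcal A_\#\subseteq\mathcal A$ be a nested partial combinatory algebra, and let $\kappa>|\mathcal A|$ be strongly inaccessible (the standing assumption of [MS, §3.1]). The main theorem of Maschio and Streicher [MS, Theorem 4.3] gives an internal model of IZF in each subtopos of $\mathbf{RT}(\mathcal A,\mathcal A_\#)$ induced by a local operator on its tripos.

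Their proof verifies the axioms for small maps in the category of assemblies. It passes to the exact completion by results of van den Berg and Moerdijk, and verifies the axioms again in the subtopos. It then applies the theorem of Joyal and Moerdijk [JM] that an initial ZF-algebra exists and models IZF.

The most direct earlier proof I know is due to Maschio [Ma] and Maschio and Miquel [MM]. It covers all triposes over $\mathbf{Set}$, given a large enough inaccessible. The tripos is first represented by an implicative algebra, using Miquel's completeness theorem [Mi]. One then builds a transfinite hierarchy of names and defines $\in$ and $=$ by recursion on rank. Finally one constructs $\lambda$-terms realizing the laws of equality, substitution, the rules for bounded quantifiers and each axiom.

### Statement

We work in ZFC. Consider an elementary topos $\mathcal E$, a functor $I\mapsto{}^*I$ from $\mathbf{Set}$ to $\mathcal E$, a set $\Sigma$ and a subobject $T\subseteq{}^*\Sigma$ such that:

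* **(T1)** The functor preserves finite limits.
* **(T2)** Every object of $\mathcal E$ is a quotient of a subobject of some ${}^*J$.
* **(T3)** Every subobject of ${}^*I$ is $({}^*\varphi)^{-1}T$ for some function $\varphi:I\to\Sigma$.

These are the basic properties of the constant objects functor $\Delta$ and the generic predicate of any tripos over $\mathbf{Set}$ ([HJP]; [vO, Ch. 2]; in this form [FS, §2]). Indeed, the subobjects of $\Delta I$ are the predicates on $I$, and an object $(J,\approx)$ is a quotient of $\{j\mid j\approx j\}\subseteq\Delta J$. The main proof uses nothing else about triposes.

A *full model of IZF* in $\mathcal E$ is an object $M$ with a relation $\varepsilon$ that internally satisfies Extensionality, Pairing, Union, Power Set, Infinity, Separation, Collection and $\varepsilon$-Induction. The last three are required in second-order form, quantified over the power objects $P(M)$ and $P(M\times M)$. The usual schemes, with parameters, follow by comprehension.

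**Theorem 1.** *Assume* (T1)–(T3), *and let $\kappa>|\Sigma|$ be strongly inaccessible. Then $\mathcal E$ contains a full model of IZF whose $\omega$ is a natural numbers object of $\mathcal E$.*

**Corollary 2 (Maschio–Streicher).** *If $\kappa>|\mathcal A|$ is strongly inaccessible, every subtopos of $\mathbf{RT}(\mathcal A,\mathcal A_\#)$ contains such a model.*

*Proof.* The nested realizability tripos has $\Sigma\subseteq\wp(\mathcal A)\times\wp(\mathcal A_\#)$, so $|\Sigma|<\kappa$. Let $L$ be sheafification for the subtopos, with unit $\eta$. We check (T1)–(T3) for $(L\Delta,\Sigma,LT)$. The first two hold because $L$ preserves finite limits and epimorphisms. A subobject $B\subseteq L\Delta I$ in the subtopos equals $L(\eta^{-1}B)$. Writing $\eta^{-1}B=(\Delta\varphi)^{-1}T$ gives $B=(L\Delta\varphi)^{-1}LT$. ∎

### What is new

The existence of a model in this generality is due to [Ma, MM]. The contribution here is the proof, which occupies Sections 2–4. It dispenses with small maps, exact completions and the Joyal–Moerdijk theorem, and also with implicative algebras, recursion on rank and realizers.

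The saving comes from never proving that names are well-founded. The properties we transfer to ${}^*V_\kappa$ hold for *all* internal subsets and relations. They therefore apply to a well-founded part that is defined afterwards, inside the topos.

Several ingredients are old. Names as sets of pairs come from forcing and realizability [Be, Mc]. Choosing one witness per truth value is the usual route to Collection in Boolean-valued models [Be]. Obtaining extensionality by bisimulation goes back to Friedman [Fr] and Aczel [Ac]; see [Sh] for related constructions in toposes. Lemma 3 is a form of Pitts's comprehension axiom (see [FS, Lemma 2.2]). The star notation is borrowed from nonstandard analysis.

Section 5 is not needed for Theorem 1 or Corollary 2. It recovers the small maps of [MS, Theorem 4.2] and identifies our model with their initial ZF-algebra.

## 2. Transfer and coding

By (T1), functions and relations between sets induce functions and relations between the starred objects. We denote them by the same symbols.

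**Transfer.** *An implication $\alpha_1\wedge\dots\wedge\alpha_n\to\beta$ between atomic formulas ($n\ge0$) that holds identically in $\mathbf{Set}$ also holds identically in $\mathcal E$.*

Such an implication says that one subobject built from finite limits factors through another, and (T1) preserves this. We may also allow $\beta=\bot$: by (T3), ${}^*\emptyset$ has only one subobject, so it is initial.

**Lemma 3 (Coding).** *For each set $I$ the following holds internally: every subset of ${}^*I$ is $\{i\mid T(f(i))\}$ for some $f\in{}^*(\Sigma^I)$.*

*Proof.* By (T2), take $S\subseteq{}^*J$ and an epimorphism $p:S\to P({}^*I)$. By (T3), there is $\varphi:J\times I\to\Sigma$ with
$$T(\varphi(j,i))\iff j\in S\ \wedge\ i\in p(j).$$
Let $\psi:J\to\Sigma^I$ be its transpose. The equation $\psi(j)(i)=\varphi(j,i)$ transfers, so $\psi(j)$ codes $p(j)$ for every $j\in S$. ∎

## 3. Five properties of ${}^*V_\kappa$

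Put $H=V_\kappa$ and $X={}^*H$. Replacing $\Sigma$ by a bijective copy, assume $\Sigma\in H$. The set $H$ is closed under Kuratowski pairing $\langle x,y\rangle$ and under
$$b^-=\textstyle\bigcup\bigcup\bigcup b,\qquad b^+=\wp(b\times\Sigma),$$
so these operations act on $X$. For $a,b\in X$ define subsets of $X$ by
$$[b]=\{x\mid x\mathrel{{}^*\!\in}b\},\qquad e(a)=\{x\mid \exists\sigma\in{}^*\Sigma\ (T(\sigma)\wedge\langle x,\sigma\rangle\in[a])\}.$$
Think of $[b]$ as a size bound, and of $e(a)$ as the set named by $a$.

**Lemma 4.** *The following hold internally.*

* **(a)** *Any two elements of $X$ lie in some $[b]$.*
* **(b)** *If $a\in[b]$, then $e(a)\subseteq[b^-]$.*
* **(c)** *Every subset of $[b]$ is $e(a)$ for some $a\in[b^+]$.*
* **(d)** *If $A\subseteq[b]$, $R\subseteq X\times X$ and $\forall x\in A\,\exists y\,R(x,y)$, then there is $c$ with $\forall x\in A\,\exists y\in[c]\,R(x,y)$.*
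* **(e)** *$[\omega]$ contains a natural numbers object $N$.*

*Proof.* (a) Transfer $x\in\{x,y\}$ and $y\in\{x,y\}$.

(b) Transfer $\langle x,\sigma\rangle\in a\wedge a\in b\to x\in b^-$.

(c) In $\mathbf{Set}$, restriction is a function $\Sigma^H\times H\to H$ satisfying
$$f{\restriction}b\in b^+,\qquad \langle x,\sigma\rangle\in f{\restriction}b\iff x\in b\wedge\sigma=f(x).$$
These statements transfer. So if $f$ codes $A\subseteq[b]$, then $f{\restriction}b\in[b^+]$ and $e(f{\restriction}b)=\{x\in[b]\mid T(f(x))\}=A$.

(d) In $\mathbf{Set}$, for $f:H\times H\to\Sigma$, choose $w(f,x,\sigma)\in H$ to be some $y$ with $f(x,y)=\sigma$ if there is one, and arbitrary otherwise. Then
$$f\bigl(x,\,w(f,x,f(x,y))\bigr)=f(x,y).\tag{1}$$
For $b\in H$, the set $c(f,b)=\{w(f,x,\sigma)\mid x\in b,\ \sigma\in\Sigma\}$ belongs to $H$, because $\kappa$ is inaccessible. It satisfies
$$x\in b\to w(f,x,\sigma)\in c(f,b).\tag{2}$$
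Transfer (1) and (2), and let $f$ code $R$. Suppose $x\in A$ and $R(x,y)$, and put $y'=w(f,x,f(x,y))$. Then $R(x,y')$ by (1), and $y'\in[c(f,b)]$ by (2).

(e) With $sx=x\cup\{x\}$, transfer
$$sx=sy\to x=y,\qquad sx=\emptyset\to\bot,\qquad \emptyset\in\omega,\qquad x\in\omega\to sx\in\omega.$$
The least subset $N\subseteq X$ containing $\emptyset$ and closed under $s$ is then contained in $[\omega]$. It satisfies Peano's axioms, so it is a natural numbers object. ∎

## 4. Proof of Theorem 1

We now argue in the internal logic of $\mathcal E$, using only Lemma 4.

### The model

For $R\subseteq X\times X$, let $\Phi(R)$ relate $a$ to $b$ when
$$\forall x\in e(a)\,\exists y\in e(b)\ R(x,y)\quad\text{and}\quad\forall y\in e(b)\,\exists x\in e(a)\ R(x,y).$$
The operator $\Phi$ is monotone and commutes with taking converses. It also satisfies $\Phi(R);\Phi(S)\subseteq\Phi(R;S)$, where the semicolon denotes composition of relations.

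Let $\sim$ be the intersection of all $R$ with $\Phi(R)\subseteq R$. Monotonicity gives $\Phi(\sim)\subseteq{\sim}$. Hence $\Phi(\sim)$ is itself one of these $R$, and so $\Phi(\sim)={\sim}$.

The converse of $\sim$ is also a fixed point, so $\sim$ is symmetric by minimality. For transitivity, let $R=\{(a,b)\mid\forall c\,(b\sim c\to a\sim c)\}$. Then
$$\Phi(R);{\sim}\ =\ \Phi(R);\Phi(\sim)\ \subseteq\ \Phi(R;{\sim})\ \subseteq\ \Phi(\sim)\ =\ {\sim}.$$
This says $\Phi(R)\subseteq R$. Hence ${\sim}\subseteq R$, which is transitivity.

Put $D=\{a\mid a\sim a\}$ and $M=D/{\sim}$, with quotient map $q$. Since $x\sim y$ implies $x,y\in D$, the equation $\Phi(\sim)={\sim}$ gives
$$a\in D\iff e(a)\subseteq D,\tag{3}$$
$$qa=qb\iff q[e(a)]=q[e(b)]\qquad(a,b\in D).\tag{4}$$
By (4), the formula $\operatorname{ext}(qa)=q[e(a)]$ defines an injection $\operatorname{ext}:M\to P(M)$. Write $u\mathrel\varepsilon v$ for $u\in\operatorname{ext}(v)$.

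### The axioms

**Extensionality** is the injectivity of $\operatorname{ext}$.

**$\varepsilon$-Induction.** Let $B\subseteq M$ contain $v$ whenever $\operatorname{ext}(v)\subseteq B$. Put $R=\{(a,b)\mid a\in D\wedge qa\in B\}$. If $(a,b)\in\Phi(R)$, then $e(a)\subseteq D$ and $q[e(a)]\subseteq B$. So $a\in D$ by (3), and $qa\in B$. Thus $\Phi(R)\subseteq R$, whence ${\sim}\subseteq R$ and $B=M$.

For the other axioms put $M_b=\{qa\mid a\in[b]\cap D\}$. Lemma 4 passes to the quotient:

* **(a′)** Any two elements of $M$ lie in some $M_b$.
* **(b′)** If $v\in M_b$, then $\operatorname{ext}(v)\subseteq M_{b^-}$.
* **(c′)** Every $B\subseteq M_b$ is $\operatorname{ext}(v)$ for some $v\in M_{b^+}$.
* **(d′)** If $A\subseteq[b]$ and $\forall x\in A\,\exists v\in M\,R(x,v)$, then there is $c$ with $\forall x\in A\,\exists v\in M_c\,R(x,v)$.

The first two are immediate. For (c′), write $\{x\in[b]\cap D\mid qx\in B\}=e(a)$ with $a\in[b^+]$. Then $a\in D$ by (3), and $\operatorname{ext}(qa)=B$. For (d′), apply (d) to the relation $y\in D\wedge R(x,qy)$.

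Call a subset of $M$ *represented* if it is $\operatorname{ext}(v)$ for some $v$. By (c′), every subset contained in some $M_c$ is represented. Now let $v\in M$, and take $b$ with $v\in M_b$.

**Pairing** follows from (a′).

**Separation.** Every subset of $\operatorname{ext}(v)$ is contained in $M_{b^-}$.

**Union.** The elements of elements of $v$ lie in $M_{b^{--}}$.

**Power Set.** If $\operatorname{ext}(u)\subseteq\operatorname{ext}(v)$, then $u\in M_{(b^-)^+}$ by (b′), (c′) and Extensionality.

**Collection.** Suppose $\forall u\mathrel\varepsilon v\ \exists u'\,R(u,u')$. Write $v=qa$ with $a\in[b]$. Apply (d′) to $e(a)\subseteq[b^-]$ and the relation $R(qx,u')$. The resulting $M_c$ is represented, and it contains a witness for each $u\mathrel\varepsilon v$.

**Infinity.** The empty subset of $M$ is represented, and $M$ has the operation $u\mapsto u\cup\{u\}$ by the axioms above. Define $\nu:N\to M$ by $\nu(0)=\emptyset$ and $\nu(n+1)=\nu(n)\cup\{\nu(n)\}$. Since $N\subseteq[\omega]$, (d′) applied to the graph of $\nu$ puts $\nu[N]$ inside some $M_c$. So $\nu[N]$ is represented, and it is the least inductive set of $M$.

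Finally, $u\cup\{u\}$ is never empty. Also $u\cup\{u\}=v\cup\{v\}$ implies $u=v$ or $u\mathrel\varepsilon v\mathrel\varepsilon u$, and $\varepsilon$-Induction excludes the second case. Thus $\nu[N]$ satisfies Peano's axioms and is a natural numbers object. This proves Theorem 1. ∎

By second-order Separation, the power sets of $M$ are the power objects of $\mathcal E$. So $M$ and $\mathcal E$ have the same higher-order arithmetic, which is what the independence application in [MS, §4.3] needs.

## 5. Supplement: the model is the initial ZF-algebra

Say that a map $g$ *covers* a map $f$ if there is a commutative square from $g$ to $f$ whose base arrow and whose comparison arrow to the pullback are both epic. Covering is transitive and is preserved by sheafification. The axioms for a *class of small maps* [MS, Definition 2.1] are as follows.

* (A0–A2) The class is stable under pullback, descent along epimorphisms, and sums.
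* (A3, A8, A9) It contains $1+1\to1$, $N\to1$ and all monomorphisms.
* (A4, A5) It is closed under composition, and if $fp$ is small with $p$ epic, then $f$ is small.
* (A6) If $f:Y\to Z$ is small and $p:Y'\to Y$ is epic, then some small map covers $f$ by a square whose top arrow factors through $p$.
* (A7) There is a small map $\pi$ such that every small map is covered by a pullback of $\pi$.

A *ZF-algebra* [JM] is an internal poset with suprema of small subsets and a unary operation $s$. Morphisms preserve these suprema and $s$.

In the setting of Theorem 1, call an internal subset $B$ of any object *small* if there are $b\in X$ and a function from a subset of $[b]$ onto $B$. Let $\mathcal S_\kappa$ be the class of maps whose fibres are all small in the internal logic.

**Theorem 5.** *$\mathcal S_\kappa$ is a class of small maps closed under fibrewise power objects, and $M$ is its initial ZF-algebra. In a subtopos of $\mathbf{RT}(\mathcal A,\mathcal A_\#)$, it is the class defined in* [MS].

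**Lemma 6.** *The following hold internally, for each object $Y$.*

1. *Subsets and images of small sets are small, and $N$ is small.*
2. *If $B$ is small, so is $P(B)$.*
3. *If $B$ is small and $\forall u\in B\,\exists y\in Y\,R(u,y)$, then $\forall u\in B\,\exists y\in C\,R(u,y)$ for some small $C\subseteq Y$.*
4. *The union of a small set of small subsets of $Y$ is small.*
5. *The small subsets of $M$ are exactly the represented ones.*

*Proof.* Part 1 is clear. For part 2, let $g$ map $A\subseteq[b]$ onto $B$. By Lemma 4(c), $a\mapsto g[e(a)\cap A]$ maps $[b^+]$ onto $P(B)$.

For parts 3 and 4, note that by transfer pairing is injective and maps $[b]\times[c]$ into $[b\times c]$.

In part 3 we may pull $R$ back along surjections and push $C$ forward. By (T2), we may therefore assume $B\subseteq[b]$ and $Y\subseteq{}^*J$ with $J$ nonempty. Define $w$ as in Lemma 4(d), now for functions $H\times J\to\Sigma$, and let $f$ code $R$. By equation (1), the small set
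$$C=Y\cap\{w(f,x,\sigma)\mid x\in[b],\ \sigma\in{}^*\Sigma\}$$
contains the required witnesses.

For part 4, apply part 3 in the object $X\times P(X\times Y)$. This gives a family $(d_i,g_i)$ indexed by a subset of some $[b]$, where $g_i$ is a partial function from $[d_i]$ to $Y$, and each of the given subsets is the image of some $g_i$. By Lemma 4(d), all $d_i$ lie in one $[c]$. Then $\langle i,x\rangle\mapsto g_i(x)$ is a partial function on $[b\times\bigcup c]$ whose image contains the union.

In part 5, represented sets are small by (a′) and (b′). Small sets are represented by (d′) and (c′). ∎

*Proof of Theorem 5.*

**The axioms.** (A0)–(A2) hold because smallness is an internal property of fibres, invariant under bijection. Part 1 of Lemma 6 gives (A3), (A5), (A8) and (A9). Part 4 gives (A4), and part 2 gives closure under power objects.

For (A6), form the object of pairs $(z,C)$ with $C\subseteq Y'$ small and $p[C]=f^{-1}(z)$. It maps onto $Z$ by part 3. The family over it with fibre $C$ at $(z,C)$ covers $f$ as required.

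For (A7), let $\pi$ be the family over $X$ with fibre $e(a)$ at $a$. It is small by Lemma 4(a,b). Given a small $f:Y\to Z$, form the object of triples $(z,a,g)$ with $g$ a surjection $e(a)\to f^{-1}(z)$. It maps onto $Z$ by Lemma 4(c), and the pullback of $\pi$ to it covers $f$.

**Initiality.** Order $M$ by inclusion and put $s(u)=\{u\}$. Small suprema exist by part 5 and Union. Every $v$ equals $\bigvee_{u\,\varepsilon\,v}s(u)$, so a morphism $h$ from $M$ to a ZF-algebra must satisfy
$$h(v)=\bigvee_{u\,\varepsilon\,v}s(h(u)).$$
This recursion has a unique solution. Its graph is the least relation closed under the defining clause, and $\varepsilon$-Induction gives both functionality and uniqueness. The displayed equation shows that the solution preserves $s$ and small suprema.

**Comparison with [MS].** Here ${}^*I=L\Delta I$. Assemblies are the subobjects of the objects $\Delta I$, and their maps are restrictions of maps $\Delta k$ [MS, §1.3]. Call such a map a *$\kappa$-map* if the fibres of its underlying function have size $<\kappa$. By transitivity of covering, the class in [MS] consists of the maps covered by $Lh$ for some $\kappa$-map $h$.

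A function $k$ with fibres of size $<\kappa$ is a pullback of the second projection $\{(x,b)\in H^2\mid x\in b\}\to H$. So each fibre of ${}^*k$ is in bijection with some $[b]$. Hence $Lh$ lies in $\mathcal S_\kappa$ for every $\kappa$-map $h$, and so does every map it covers.

For the converse, by (A7) it suffices to treat the pullback of $\pi$ along a map $Z\to X$. The definition of $e$ uses only $\wedge$ and $\exists$, so $\pi=L\pi_0$, where $\pi_0$ is the corresponding map in $\mathbf{RT}(\mathcal A,\mathcal A_\#)$. This $\pi_0$ is a $\kappa$-map, being a restriction of $\Delta$ of the projection $\{(x,a)\mid x\in\bigcup\bigcup a\}\to H$. Form $Z_0=Z\times_X\Delta H$ along the unit, so that $LZ_0\cong Z$. By (T2), take an epimorphism $Z_1\to Z_0$ from an assembly. The pullback $h$ of $\pi_0$ to $Z_1$ is a $\kappa$-map, and $Lh$ covers the pullback of $\pi$ to $Z$. ∎

There is a logical functor $F:\mathbf{RT}(\mathcal A,\mathcal A_\#)\to\mathbf{RT}(\mathcal A)$, induced by the map $(A_p,A_a)\mapsto A_p$ that forgets actual realizers [MS, §3.2]. Van Oosten asked whether it preserves initial ZF-algebras, and [MS, §3.3] leaves this open. In both toposes, take as small maps those covered by $\kappa$-maps of assemblies.

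**Corollary 7.** *$F$ preserves the initial ZF-algebra.*

*Proof.* The functor $F$ commutes with the constant objects functors. Since $(A_p,A_a)\mapsto A_p$ maps $\Sigma$ onto $\wp(\mathcal A)$, the data $(\Delta,\Sigma,FT)$ satisfy (T1)–(T3) in $\mathbf{RT}(\mathcal A)$. The structure $(M,\varepsilon)$ is defined in higher-order logic from $X$, ${}^*\!\in$, pairing and $T$. As $F$ is logical, it sends this structure to the one built from $(\Delta,\Sigma,FT)$. By Theorem 5, the latter is the initial ZF-algebra for $\mathcal S_\kappa$ in $\mathbf{RT}(\mathcal A)$. The comparison above, with $L$ the identity, shows that $\mathcal S_\kappa$ is the stated class. ∎
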